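\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\D}{\mathbb{D}}
\newcommand{\Strip}{\mathbb{S}}

\title{Approximation numbers of weighted lens map\\ composition operators: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lechner, Li, Queff\'elec and Rodr\'iguez-Piazza proved that the approximation numbers of certain weighted lens map composition operators on the Hardy space $H^2$ decay like $e^{-cn/\log n}$. We give a short and self-contained proof of their upper and lower bounds. The first comes from the maximum principle on a rectangle, the second from the formula for Fourier coefficients. The same computation identifies the constant in the exponent: it is $\pi^2\lambda(1-\lambda)/4$ for the lens map of parameter $\lambda$.
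\end{abstract}

\section{Introduction}

An analytic self-map $\varphi$ of the unit disc $\D$ and a bounded analytic function $w$ define the weighted composition operator $M_wC_\varphi:f\mapsto w\cdot(f\circ\varphi)$ on the Hardy space $H^2$. If $w$ is small where $|\varphi|$ is close to $1$, the approximation numbers $a_n(M_wC_\varphi)$ may be much smaller than those of $C_\varphi$. Lens maps are an example in which this gain can be measured. Without a weight, their approximation numbers behave like $e^{-c\sqrt n}$ \cite{lens,approx}. With a weight suggested by quantum field theory, they behave like $e^{-cn/\log n}$, by a theorem of Lechner, Li, Queff\'elec and Rodr\'iguez-Piazza \cite[Thm.~4.1]{LLQR}. This note gives a simpler proof of that theorem.

\medskip

In \cite{LLQR}, the upper bound is derived from Carleson's embedding theorem and from estimates, adapted from \cite{lens}, for a Blaschke product with multiple zeros along the boundary of the lens. A lighter version of this argument, for symbols with one contact point, is given in \cite[Thms.~2.1 and~2.3]{bidisk}. It again uses Carleson's theorem, a Blaschke product and pseudo-hyperbolic estimates. The lower bound in \cite{LLQR} rests on the theory of $H^\infty$-interpolation. It needs the inequality relating interpolation constants to sums of reproducing kernels, and a bound from \cite{approx} for the interpolation constant of a suitable sequence. A general form of both methods can be found in \cite{QS}.

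None of these tools is needed here. We work on a strip, where the lens map is a dilation and the weight decays doubly exponentially. For the upper bound, we divide by a cosine and apply the maximum principle. For the lower bound, we test the operator on trigonometric polynomials. About the norm of $H^2$ we only use that it controls point values and is controlled by the supremum norm. The two bounds turn out to have the same constant in the exponent, which to our knowledge had not been determined before.

\medskip

The ingredients have the following origins. The strip picture is in \cite[Sect.~3]{LLQR}, where it serves to motivate the weight. The plan of letting prescribed zeros act in the middle of the lens, and the weight near its tips, is that of \cite{LLQR,bidisk}. Division by a sine or cosine on a rectangle is the classical device of sinc approximation \cite{Stenger}. In that theory, Sugihara \cite{Sugihara} obtained the rate $e^{-cn/\log n}$ for doubly exponentially decaying functions, with lower bounds for formulas based on sampling. Finally, bounding widths from below through a Bernstein-type inequality for polynomials is a standard method in approximation theory \cite{Pinkus}.

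\medskip

Section~\ref{sec:strip} collects four elementary inequalities. The theorem is stated and proved in Section~\ref{sec:lens}.

\section{Approximation numbers and the Hardy space}\label{sec:strip}

\subsection{Preliminaries}

For a bounded operator $T$ on a Hilbert space, let $a_n(T)=\inf_{\operatorname{rank}R<n}\|T-R\|$. If these numbers tend to $0$, then $T$ is compact. For a closed subspace $E$ with unit sphere $S_E$, we have
\begin{align}
a_{n+1}(T)&\le \sup_{f\in S_E}\|Tf\| &&\text{if }\operatorname{codim}E\le n, \label{codim}\\
a_{n}(T)&\ge \inf_{f\in S_E}\|Tf\| &&\text{if }\dim E= n. \label{dim}
\end{align}
For \eqref{codim}, take $R=TP$, where $P$ is the orthogonal projection onto $E^\perp$. For \eqref{dim}, note that every $R$ of rank $<n$ annihilates some $f\in S_E$.

The space $H^2$ consists of the functions $f(z)=\sum_{k\ge0}f_kz^k$ on $\D$ with $\|f\|^2=\sum|f_k|^2<\infty$. Parseval's formula gives $\|f\|\le\sup_\D|f|$, and the Cauchy--Schwarz inequality gives $|f(z)|\le(1-|z|^2)^{-1/2}\|f\|$.

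\subsection{From the disc to the strip}

We always write $\zeta=x+iy$. The substitution
\[
z=\tanh\frac{\zeta}{2},\qquad\text{that is,}\qquad \frac{1+z}{1-z}=e^\zeta,
\]
maps the strip $\Strip=\{|y|<\pi/2\}$ conformally onto $\D$, and
\[
1-|z|^2=\frac{4e^x\cos y}{|1+e^\zeta|^2}\ge e^{-|x|}\cos y .
\]
We identify $f\in H^2$ with the function $F(\zeta)=f(\tanh\frac\zeta2)$ on $\Strip$, and set $\|F\|=\|f\|$. Every bounded analytic function on $\Strip$ then lies in $H^2$, and the two inequalities for $f$ give
\begin{align}
\|F\|&\le\sup_\Strip|F|, \label{sup}\\
|F(\zeta)|&\le \frac{e^{|x|/2}}{\sqrt{\cos y}}\,\|F\|,\qquad\zeta\in\Strip. \label{point}
\end{align}

\section{Weighted lens maps}\label{sec:lens}

Let $0<\lambda<1$. The operator of \cite[Thm.~4.1]{LLQR} is $T=M_wC_\varphi$ with $w=w_0\circ\varphi$, where
\[
\varphi(z)=\frac{(1+z)^\lambda-(1-z)^\lambda}{(1+z)^\lambda+(1-z)^\lambda},
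\qquad
w_0(z)=\exp\Big[-\Big(\frac{1+z}{1-z}\Big)^\lambda-\Big(\frac{1-z}{1+z}\Big)^\lambda\Big].
\]
Since $\varphi(\tanh\frac\zeta2)=\tanh\frac{\lambda\zeta}2$, it acts on the strip by
\begin{equation}\label{T}
(TF)(\zeta)=(WF)(\lambda\zeta),\qquad W(\zeta)=\exp(-2\cosh\lambda\zeta).
\end{equation}
We have $|W(\zeta)|=\exp(-2\cosh\lambda x\,\cos\lambda y)$. So, with $\delta=\cos(\lambda\pi/2)>0$,
\begin{equation}\label{W}
\exp\big(-2e^{\lambda|x|}\big)\le|W(\zeta)|\le\exp\big(-\delta e^{\lambda|x|}\big),\qquad \zeta\in\Strip.
\end{equation}

\begin{theorem}\label{main}
The operator $T:H^2\to H^2$ is compact, and there are constants $0<c<C$, depending only on $\lambda$, such that for all $n\ge2$:
\begin{enumerate}[i)]
\item $a_n(T)\le C\,e^{-cn/\log n}$,
\item $a_n(T)\ge c\,e^{-Cn/\log n}$.
\end{enumerate}
In fact,
\begin{equation}\label{limit}
\lim_{n\to\infty}\frac{\log n}{n}\,\log a_n(T)=-\frac{\pi^2}{4}\,\lambda(1-\lambda).
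\end{equation}
\end{theorem}

\begin{proof}
Fix $b$ with $\lambda\pi/2<b<\pi/2$. The constants implied by $\lesssim$ and $\gtrsim$ depend only on $\lambda$ and $b$. Let $n\ge2$. Each half of the proof uses a length $L>0$ and the frequency
\[
t=\frac{\pi n}{2L}.
\]

\noindent{\bf Upper bound.} Choose $L$ by $e^{\lambda L}=n$, so that $t=\frac{\pi\lambda}{2}\frac{n}{\log n}$. The function $\sigma(\zeta)=\cos\big(t(\zeta+L)\big)$ satisfies
\[
|\sigma(\zeta)|^2=\cos^2\big(t(x+L)\big)+\sinh^2(ty)\le e^{2t|y|}.
\]
Since $2tL=\pi n$, it has exactly $n$ zeros in the rectangle $Q=\{|x|\le L,\ |y|\le b\}$, all simple. Moreover, $|\sigma|\ge1$ on the vertical sides of $Q$, and $|\sigma|\ge\sinh(tb)\gtrsim e^{tb}$ on the horizontal sides.

Let $E\subset H^2$ be the closed subspace of functions vanishing at these $n$ zeros. Take $F\in S_E$ and put $G=WF$. By \eqref{point} and \eqref{W},
\begin{equation}\label{G}
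|G(\zeta)|\lesssim\exp\Big(\frac{|x|}2-\delta e^{\lambda|x|}\Big)\lesssim\exp\Big(-\frac\delta2\, e^{\lambda|x|}\Big),\qquad |y|\le b.
\end{equation}
In the strip $|y|\le b$ we thus have $|G|\lesssim1$ everywhere, and $|G|\lesssim e^{-\delta n/2}\lesssim e^{-tb}$ for $|x|\ge L$, because $t=o(n)$. Hence $|G/\sigma|\lesssim e^{-tb}$ on all four sides of $Q$. As $G/\sigma$ is analytic on $Q$, the maximum principle gives
\[
|G(\zeta)|\lesssim e^{-t(b-|y|)}
\]
on $Q$. We have just seen that this also holds for $|x|\ge L$, so it holds whenever $|y|\le b$. By \eqref{sup} and \eqref{T},
\[
\|TF\|\le\sup_{|y|<\lambda\pi/2}|G(\zeta)|\lesssim e^{-t(b-\lambda\pi/2)}.
\]
Now \eqref{codim} yields
\begin{equation}\label{upper}
a_{n+1}(T)\lesssim\exp\Big[-\frac{\pi\lambda}{2}\Big(b-\frac{\lambda\pi}{2}\Big)\frac{n}{\log n}\Big].
\end{equation}
(The estimate \eqref{G} holds for every unit vector $F$, so $T$ is indeed bounded.) This proves compactness and {\em i)}.

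\medskip

\noindent{\bf Lower bound.} Let $L>0$ be arbitrary for the moment. This time, let $E$ be the space of sums
\[
F(\zeta)=\sum_{j=1}^n c_j\,e^{is_j\zeta},\qquad s_j=-t+\frac{\pi j}{L}\in[-t,t].
\]
The exponentials are bounded on $\Strip$ and orthogonal on $[-L,L]$, so $E$ is an $n$-dimensional subspace of $H^2$. Take $F\in S_E$, and let $M$ be the maximum of $|F|$ on the rectangle $\{|x|\le L,\ |y|\le\lambda b\}$. The formula
\[
c_j\,e^{-s_jy}=\frac1{2L}\int_{-L}^{L}F(x+iy)\,e^{-is_jx}\,dx,
\]
used with $y=\pm\lambda b$, gives $|c_j|\le Me^{-|s_j|\lambda b}$. Therefore, by \eqref{sup},
\[
1=\|F\|\le\sum_{j=1}^n|c_j|\,e^{|s_j|\pi/2}\le nM\,e^{t(\pi/2-\lambda b)}.
\]
On the other hand, $F(\zeta)=(TF)(\zeta/\lambda)/W(\zeta)$ on the rectangle. Applying \eqref{point} to $TF$, and using \eqref{W}, we get
\[
M\lesssim\exp\Big(\frac{L}{2\lambda}+2e^{\lambda L}\Big)\,\|TF\|.
\]
The last two inequalities and \eqref{dim} show that
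\[
a_n(T)\gtrsim\exp\Big[-t\Big(\frac\pi2-\lambda b\Big)-2e^{\lambda L}-\frac{L}{2\lambda}-\log n\Big].
\]
In particular, $a_n(T)>0$ for every $n$. For large $n$, choose $L$ by $e^{\lambda L}=n/(\log n)^2$. Then $t\sim\frac{\pi\lambda}{2}\frac{n}{\log n}$, while the last three terms in the bracket are $o(n/\log n)$. Hence
\begin{equation}\label{lower}
a_n(T)\ge\exp\Big[-\frac{\pi\lambda}{2}\Big(\frac\pi2-\lambda b+o(1)\Big)\frac{n}{\log n}\Big],
\end{equation}
which proves {\em ii)}.

\medskip

Finally, the constants in the exponents of \eqref{upper} and \eqref{lower} both tend to $\pi^2\lambda(1-\lambda)/4$ as $b\to\pi/2$. This gives \eqref{limit}.
\end{proof}

\noindent{\bf Remark.} Only the size of the weight was used. Let $W$ be analytic on $\Strip$, let $\alpha>0$, and suppose that for each $b<\pi/2$ there are $c,C>0$ with
\[
\exp\big(-Ce^{\alpha|x|}\big)\le|W(\zeta)|\le\exp\big(-c\,e^{\alpha|x|}\big),\qquad|y|\le b.
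\]
The same proof, with $e^{\alpha L}$ in place of $e^{\lambda L}$, applies to $(TF)(\zeta)=(WF)(\lambda\zeta)$ and gives the limit $-\pi^2\alpha(1-\lambda)/4$ in \eqref{limit}. This covers $W(\zeta)=\exp(-pe^{\alpha\zeta}-qe^{-\alpha\zeta})$ for all $p,q>0$ and $0<\alpha\le1$.

\begin{thebibliography}{9}

\bibitem{LLQR} G.~Lechner, D.~Li, H.~Queff\'elec and L.~Rodr\'iguez-Piazza, Approximation numbers of weighted composition operators, {\em J. Funct. Anal.} 274 (2018), 1928--1958; arXiv:1612.01177.

\bibitem{lens} P.~Lef\`evre, D.~Li, H.~Queff\'elec and L.~Rodr\'iguez-Piazza, Some new properties of composition operators associated with lens maps, {\em Israel J. Math.} 195 (2013), 801--824; arXiv:1201.0636.

\bibitem{approx} D.~Li, H.~Queff\'elec and L.~Rodr\'iguez-Piazza, On approximation numbers of composition operators, {\em J. Approx. Theory} 164 (2012), 431--459; arXiv:1104.4451.

\bibitem{bidisk} D.~Li, H.~Queff\'elec and L.~Rodr\'iguez-Piazza, Some examples of composition operators and their approximation numbers on the Hardy space of the bidisk, {\em Trans. Amer. Math. Soc.} 372 (2019), 2631--2658; arXiv:1706.03570.

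\bibitem{Pinkus} A.~Pinkus, {\em $n$-Widths in Approximation Theory}, Springer, 1985.

\bibitem{QS} H.~Queff\'elec and K.~Seip, Decay rates for approximation numbers of composition operators, {\em J. Anal. Math.} 125 (2015), 371--399; arXiv:1302.4116.

\bibitem{Stenger} F.~Stenger, {\em Numerical Methods Based on Sinc and Analytic Functions}, Springer, 1993.

\bibitem{Sugihara} M.~Sugihara, Near optimality of the sinc approximation, {\em Math. Comp.} 72 (2003), 767--786.

\end{thebibliography}

\end{document}
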